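\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{A dichotomy on the gap lengths of $C^1$-minimal Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the lengths $\lambda_1>\lambda_2>\cdots$ of the gaps of a Cantor set that is minimal for a $C^1$ circle diffeomorphism. McDuff proved in 1981 that the ratios $\lambda_i/\lambda_{i+1}$ are bounded and accumulate at $1$, and asked whether they must converge to $1$. We show that they need not. For diffeomorphisms whose derivative on the Cantor set is an integer power of a fixed number, we give an exact criterion on the derivative for a counterexample to exist. We then show that every compact subset of $[1,\infty)$ containing $1$ is the set of limit points of these ratios for some diffeomorphism. The diffeomorphism may have any irrational rotation number and may be of class $C^{1+\alpha}$ for all $\alpha<1$.
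\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Denjoy diffeomorphism} is an orientation-preserving $C^1$ diffeomorphism $f$ of a circle that has an irrational rotation number $\theta$ and no dense orbit. It has a unique minimal set $K$, which is a Cantor set, and a Cantor set arising in this way is called \emph{$C^1$-minimal}. The components of the complement of $K$ are its \emph{gaps}. Collapsing the gaps gives a monotone map $\pi$ onto $\T=\mathbb R/\Z$ with $\pi\circ f=\pi+\theta$.

A \emph{modulus} is a continuous, increasing, concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We say that $f$ is of class $C^{1,\omega}$ if $|f'(s)-f'(t)|\le C\omega(|s-t|)$ for some $C$. Denjoy \cite{De} constructed the first Denjoy diffeomorphisms, and showed that $f'$ can never be Lipschitz. Examples of class $C^{1+\alpha}$, $\alpha<1$, may be found in \cite[Chapter X]{He}. Kim and Koberda \cite{KK} obtained examples of class $C^{1,\omega}$ whenever
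\begin{equation}\label{int}
\int_0^1\frac{dx}{\omega(x)}<\infty .
\end{equation}

It is not known which Cantor sets are $C^1$-minimal. Write $\lambda_1>\lambda_2>\cdots$ for the distinct lengths of the gaps of $K$. McDuff \cite{Mc} proved that, if $K$ is $C^1$-minimal, then
\begin{equation}\label{mcd}
\text{the sequence }\lambda_i/\lambda_{i+1}\text{ is bounded and has }1\text{ as a limit point.}
\end{equation}
In particular the middle-third Cantor set is not $C^1$-minimal. Other obstructions, for affine and nearly affine Cantor sets, were found in \cite{Ke,BIP}.

McDuff's paper leaves the following question, also known as McDuff's conjecture: ``Does $\lambda_i/\lambda_{i+1}$ converge to $1$ for every $C^1$-minimal set?'' The question is the subject of the survey \cite{At} and is recorded in Navas's list of open problems \cite{Na}. Affirmative answers under additional hypotheses were given by Iglesias and Portela and by Athanassopoulos \cite{At}. As far as we know, the general question has remained open.

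We show that the answer is negative. Consider diffeomorphisms whose derivative on $K$ is $a^{\varphi\circ\pi}$, where $a>1$ and $\varphi$ is a given integer-valued step function. If the Birkhoff sums of $\varphi$ are bounded, then the ratios always converge to $1$. If they are unbounded, then there is such a diffeomorphism with $\limsup\lambda_i/\lambda_{i+1}\ge a$ (Theorem \ref{dich}). Moreover, nothing beyond \eqref{mcd} is true of the limit points of the ratios. Given any irrational $\theta$, any modulus satisfying \eqref{int} and any compact set $L\subset[1,\infty)$ containing $1$, there is a $C^{1,\omega}$ Denjoy diffeomorphism with rotation number $\theta$ for which the set of limit points is exactly $L$ (Theorem \ref{main}).

We take the notion of a gap length set from Falconer, Hu and Zhang \cite{FHZ}, who studied a different problem. The gaps of a graph-directed attractor on the line are images of finitely many basic gaps under similarities. Each gap length is therefore a basic length times a product of contraction ratios, and the gap length set can be analysed through the geometric sequences inside it. When $f'$ is an integer power of $a$ on $K$, the gaps along an orbit of $f$ have the same description, except that the basic length may drift slowly. While the drift is at rest, the lengths stay in one geometric sequence of ratio $a$. The drift cannot rest forever, by \eqref{mcd}. Our main observation is that it can be made to move only at times when the length is not near certain chosen terms of the sequence. The intervals next to these terms then contain no gap length at all.

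Section \ref{S2} describes the gap length set and develops the lemmas that we need. Section \ref{S3} constructs diffeomorphisms with prescribed gap lengths, together with step functions whose Birkhoff sums grow very slowly. The two theorems are proved in Section \ref{S4}, where we also give an explicit example. Two auxiliary estimates are deferred to the Appendix.

\section{Gap length sets and gap ratios}\label{S2}

Throughout, $\theta$ is irrational and $a>1$. We write $\{t\}$ for the fractional part of $t$, and $\|t\|$ for the distance from $t$ to $\Z$. The circle on which $f$ acts may have any length, since rescaling changes neither the ratios of gap lengths nor the regularity.

\subsection{Gap length sets}

\begin{definition}[Gap length set]
Let $\GL(K)=\{\lambda_1>\lambda_2>\cdots\}$ be the set of lengths of the gaps of $K$. The numbers $-\log_a\lambda_i$ are the \emph{exponents} of $K$. We write $\mathcal L(K)$ for the set of limit points of the sequence $\lambda_i/\lambda_{i+1}$.
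\end{definition}

Thus $\log_a(\lambda_i/\lambda_{i+1})$ is the distance between two consecutive exponents. If lengths are listed with multiplicity, the only new ratios equal $1$, so McDuff's question is unchanged.

\begin{proposition}\label{drift}
Let $f$ be a Denjoy diffeomorphism, let $I$ be a gap with an endpoint $t$, and define $D_n$ by
\[
|f^n(I)|=(f^n)'(t)\,a^{-D_n}\qquad(n\in\Z).
\]
Then $D_{n+1}-D_n\to0$ as $|n|\to\infty$.
\end{proposition}

\begin{proof}
By the mean value theorem, $a^{D_n-D_{n+1}}=f'(t_n)/f'(f^n(t))$ for some $t_n\in f^n(I)$. The gaps $f^n(I)$ are disjoint, so their lengths tend to $0$. The assertion follows from the uniform continuity of $\log f'$.
\end{proof}

We call $(D_n)$ the \emph{drift}. Step functions on $\T$ are always taken to be right-continuous, with finitely many jumps.

\begin{definition}[Ratio function]
A \emph{ratio function} is an integer-valued step function $\varphi$ on $\T$ with $\int\varphi=0$. Its \emph{Birkhoff sums} are defined by
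\[
S_0(x)=0,\qquad S_{n+1}(x)=S_n(x)+\varphi(x+n\theta)\quad(n\in\Z).
\]
A Denjoy diffeomorphism with rotation number $\theta$ has \emph{type} $(\theta,\varphi,a)$ if, for some choice of $\pi$, we have $f'=a^{\varphi\circ\pi}$ at all but finitely many points of $K$.
\end{definition}

For such a diffeomorphism, the exponents along an orbit of gaps have the form $D_n-S_n(x)$, an integer walk plus a slow drift. This resembles the formula for the gap length set in \cite[Proposition 2.3]{FHZ}.

\subsection{Gap ratios}

We first show that a bounded walk cannot prevent the drift from filling in the gap length set. We claim no novelty for this lemma; compare \cite{At}.

\begin{lemma}\label{bounded}
Let $f$ be a Denjoy diffeomorphism. If $\sup_{n\ge1}|\log(f^n)'(s)|<\infty$ for some $s\in K$, then $\lambda_i/\lambda_{i+1}\to1$.
\end{lemma}

\begin{proof}
The Gottschalk--Hedlund theorem \cite{GH} says that a continuous function on a compact minimal system, with bounded Birkhoff sums at one point, is a continuous coboundary. So $\log_af'=u\circ f-u$ on $K$ with $u$ continuous. With $I$ and $t$ as in Proposition \ref{drift}, the exponent of $f^n(I)$ is
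\[
E_n=D_n-u(f^n(t))+u(t),
\]
and $E_n\to\infty$. Let $\varepsilon>0$. By minimality, the times $n\ge0$ with $|u(f^n(t))-u(t)|<\varepsilon$ occur at bounded intervals. At two consecutive such times, the values of $E_n$ differ by at most $2\varepsilon+o(1)$. Hence $\limsup\lambda_i/\lambda_{i+1}\le a^{2\varepsilon}$.
\end{proof}

In the other direction, the next lemma keeps the gap lengths out of the interval between two consecutive terms of the geometric sequence $(a^{-h})_{h\in\Z}$.

\begin{lemma}\label{avoid}
Let $s,h\in\Z$ and $D\in\mathbb R$. If $D\in\Z$, or if $s\ne\lfloor D\rfloor-h$, then $D-s\notin(h,h+1)$.
\end{lemma}

\begin{proof}
In the first case $D-s$ is an integer. In the second, $\lfloor D-s\rfloor\neq h$.
\end{proof}

So the drift may pass from $j$ to $j+1$ during any stretch of time in which the walk avoids the single value $j-h$. This suggests the following definition. A \emph{run} means a finite set of consecutive integers, and its \emph{length} is its cardinality.

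\begin{definition}[Evasive function]
A ratio function is \emph{$(N,T)$-evasive} if, for all $x\in\T$ and $s\in\Z$, every run of length $N$ contains a run of length at least $T$ on which $S_n(x)\ne s$.
\end{definition}

\begin{lemma}\label{evasive}
Let $\varphi$ be a ratio function with $\sup_{n\ge1,\,x\in\T}|S_n(x)|=\infty$. Then for every positive integer $T$ there is $N$ such that $\varphi$ is $(N,T)$-evasive.
\end{lemma}

\begin{proof}
Put $M=\max|\varphi|$. Each $S_n$ is a step function, so there are $n_1\ge1$ and an arc $J$ such that $|S_{n_1}|>2MT$ on $J$. Choose $n_2$ so that any $n_2$ consecutive points of any orbit of the rotation include a point of $J$, and let $N=n_1+n_2+T$.

Among the first $n_2$ elements of a run of length $N$ there is an $n$ with $x+n\theta\in J$. Then $|S_{n+n_1}(x)-S_n(x)|>2MT$. The walk therefore takes disjoint sets of values on the two runs of length $T$ starting at $n$ and at $n+n_1$. On one of them it avoids $s$.
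\end{proof}

\section{Construction of Denjoy diffeomorphisms}\label{S3}

The following converse to Proposition \ref{drift} is Denjoy's classical construction \cite{De,He}, adapted to a non-constant derivative on $K$.

\begin{lemma}[Construction of diffeomorphisms]\label{build}
Let $\varphi$ be a ratio function. Let $x_1,\dots,x_r$ lie in distinct orbits of the rotation by $\theta$, and suppose that the union $Q$ of these orbits contains all the jumps of $\varphi$. Given real sequences $(D^{(i)}_n)_{n\in\Z}$, put
\[
\ell(x_i+n\theta)=a^{S_n(x_i)-D^{(i)}_n}.
\]
\begin{enumerate}
\item[$(i)$] Suppose that $\sum_{y\in Q}\ell(y)<\infty$ and that $D^{(i)}_{n+1}-D^{(i)}_n\to0$ as $|n|\to\infty$. Then there is a Denjoy diffeomorphism $f$ of type $(\theta,\varphi,a)$, with $r$ orbits of gaps, such that $\GL(K)=\{\ell(y):y\in Q\}$.
\item[$(ii)$] If also $|D^{(i)}_{n+1}-D^{(i)}_n|\le\omega(\ell(x_i+n\theta))$ for all $i$ and all large $|n|$, then $f$ can be taken of class $C^{1,\omega}$.
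\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ On a circle of length $\sum\ell(y)$, place disjoint closed intervals $I_y=[t_y,t_y+\ell(y)]$, $y\in Q$, in the cyclic order of $Q$. The complement $K$ of their interiors is a Cantor set of measure zero. Let $\pi$ be the continuous monotone map with $\pi(I_y)=\{y\}$. For $y=x_i+n\theta$ put
\[
\rho_y=\frac{\ell(y+\theta)}{a^{\varphi(y)}\ell(y)}=a^{D^{(i)}_n-D^{(i)}_{n+1}},
\]
so that $\rho_y\to1$. Let $Q_0\subset Q$ be a non-empty finite set containing the jumps of $\varphi$ and all $y$ with $\rho_y\le1/2$.

The function $a^{\varphi\circ\pi}$ is constant on each of the finitely many arcs complementary to $\bigcup_{y\in Q_0}I_y$. Extend it to a positive Lipschitz function $g_0$ on the circle with $\int_{I_y}g_0=\ell(y+\theta)$ for $y\in Q_0$. Let $p(u)=6u(1-u)$, and define
\[
g_1(t)=(\rho_y-1)\,p\Big(\frac{t-t_y}{\ell(y)}\Big)\qquad(t\in I_y,\ y\in Q\setminus Q_0),
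\]
with $g_1=0$ elsewhere. Then $g=g_0(1+g_1)$ is continuous and positive, and $\int_{I_y}g=\ell(y+\theta)$ for every $y\in Q$.

Fix $y_0\in Q$ and set $f(t)=t_{y_0+\theta}+\int_{t_{y_0}}^tg$. Since $K$ has measure zero and the rotation preserves cyclic order, $f$ is a $C^1$ diffeomorphism with $f(I_y)=I_{y+\theta}$ for all $y\in Q$. Hence $\pi\circ f=\pi+\theta$, the set $K$ is invariant, and no orbit is dense in the circle. The closure of an orbit in $K$ is mapped onto $\T$ by $\pi$. It thus contains $\pi^{-1}(\T\setminus Q)$, which is dense in $K$. So $K$ is the minimal set of $f$.

$(ii)$ Now $|\rho_y-1|\le C\omega(\ell(y))$ for all $y$. Since $\omega(x)/x$ is non-increasing, for $s,t\in I_y$ we have
\[
|g_1(s)-g_1(t)|\le6C\,\frac{\omega(\ell(y))}{\ell(y)}\,|s-t|\le6C\omega(|s-t|).
\]
As $g_1$ vanishes on $K$, the same bound with $12C$ holds for all $s,t$. Since $g_0$ is Lipschitz and $\omega$ is concave, $f'=g$ has modulus of continuity $O(\omega)$.
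\end{proof}

For good regularity the drift must be very slow. We therefore need ratio functions that are evasive with $T$ almost as large as $N$. We use the functions
\begin{equation}\label{phi}
\varphi_{\beta,\gamma}(x)=\{x-\beta\}-\{x\}-\{x-\beta-\gamma\}+\{x-\gamma\}.
\end{equation}
For $\beta\in[0,1)$ this is $\mathbf 1_{[0,\beta)}(x)-\mathbf 1_{[0,\beta)}(x-\gamma)$, so it is a ratio function. Such functions were studied by Oren \cite{Or}. Obtaining a step cocycle as a limit of coboundaries, by moving a jump along an orbit, is also a classical device; see Veech \cite{Ve}.

We recall the Denjoy--Koksma inequality \cite[Chapter VI]{He}. If $N$ is the denominator of a convergent of $\theta$, and $u$ has bounded variation on $\T$, then for all $x$
\begin{equation}\label{DK}
\Big|\sum_{n=0}^{N-1}u(x+n\theta)-N\int u\Big|\le\operatorname{Var}u .
\end{equation}

\begin{proposition}\label{slow}
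Let $W:\mathbb N\to[1,\infty)$ be non-decreasing and unbounded. There are $\beta,\gamma$ such that $\varphi=\varphi_{\beta,\gamma}$ has the following properties.
\begin{enumerate}
\item[$(i)$] For all large $N$, we have $|S_n(x)|\le W(N)$ whenever $x\in\T$ and $|n|\le N$.
\item[$(ii)$] For infinitely many $N$, the function $\varphi$ is $(N,N/W(N))$-evasive.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_m(x)=\sum_{i=1}^m(\{x-i\theta\}-\frac12)$, with $F_0=0$. For an integer $b\ge0$,
\begin{equation}\label{cob}
\varphi_{b\theta,\gamma}(x)=G(x)-G(x+\theta),\quad\text{where }G(x)=F_b(x)-F_b(x-\gamma).
\end{equation}
By \eqref{phi}, for any $\beta,\beta'$ there is an arc $J$ of length $\|\beta-\beta'\|$ such that
\begin{equation}\label{arc}
\varphi_{\beta,\gamma}(x)-\varphi_{\beta',\gamma}(x)=\pm\big(\mathbf 1_J(x)-\mathbf 1_J(x-\gamma)\big).
\end{equation}
Put $d(N)=\min_{1\le n\le N}\|n\theta\|$. If $\|\beta-\beta'\|<d(N)$, then $N$ consecutive points of an orbit include at most one point of $J$ and at most one of $J+\gamma$. In this case the sum of \eqref{arc} over at most $N$ consecutive points of an orbit has absolute value at most $1$.

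\emph{Step 1.} We choose integers $b_k,n_k,N_k$, numbers $P_k\ge\|F_{b_k}\|_\infty$, and nested closed intervals $\Gamma_k$ of positive length. Start with $b_0=n_0=N_0=P_0=0$ and $\Gamma_0=[0,1]$.

At stage $k\ge1$, let $A=8P_{k-1}+6$ and let $C$ be given by Proposition \ref{osc} in the Appendix. Put $P_k=P_{k-1}+C$, and choose $n_k>\max\{n_{k-1},N_{k-1}\}$ with
\begin{equation}\label{nk}
W(n_k)\ge4P_k+1 .
\end{equation}
Let $c=A^3/(50C^3)$. Proposition \ref{osc}, with $M=4/c$, gives a constant $C'$ and pairs $(m,N)$, with $N$ an arbitrarily large denominator of a convergent, such that
\begin{equation}\label{pair}
\|F_m\|_2\ge A,\qquad\|F_m\|_\infty\le C,\qquad N\ge4m/c,\qquad N\|m\theta\|\le C'.
\end{equation}
Consider
\[
H(x)=F_m(x-b_{k-1}\theta)-F_m(x-b_{k-1}\theta-\gamma),
\]
for which
\[
\|H\|_2^2=\sum_{r\ne0}|\widehat F_m(r)|^2(2-2\cos2\pi r\gamma).
\]
As $N\to\infty$ we have $\|m\theta\|\to0$, so $\widehat F_m(r)\to0$ for each fixed $r$ by \eqref{fourier}. Also $\sum_r|\widehat F_m(r)|^2\le C^2$, and the mean of $\cos2\pi r\gamma$ over $\gamma\in\Gamma_{k-1}$ is $O(1/|r|)$. The mean of $\|H\|_2^2$ over $\Gamma_{k-1}$ is therefore $2\|F_m\|_2^2+o(1)$. Since $\|H\|_2$ is continuous in $\gamma$, for large $N$ there is a closed interval $\Gamma_k\subset\Gamma_{k-1}$ of positive length on which $\|H\|_2\ge A$.

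Fix such a pair $(m,N)=(m_k,N_k)$, with $N_k>n_k$ so large that
\begin{equation}\label{Nk}
W(N_k)\ge\frac{2(2C'+5)}{c}\qquad\text{and}\qquad\|m_k\theta\|<2^{-k}d(n_k).
\end{equation}
Put $b_k=b_{k-1}+m_k$. Since $F_{b_k}(x)=F_{b_{k-1}}(x)+F_{m_k}(x-b_{k-1}\theta)$, we have $\|F_{b_k}\|_\infty\le P_k$. This completes the stage.

Let $\gamma\in\bigcap_k\Gamma_k$ and $\beta=\lim_kb_k\theta\in\T$. Write $G_k(x)=F_{b_k}(x)-F_{b_k}(x-\gamma)$, so that $\|G_k\|_\infty\le2P_k$. By \eqref{Nk}, $\|\beta-b_k\theta\|<d(n_{k+1})$. It follows from \eqref{cob} and the remark after \eqref{arc} that
\begin{equation}\label{close}
\big|S_n(x)-S_{n'}(x)+G_k(x+n\theta)-G_k(x+n'\theta)\big|\le1\qquad\text{if }|n-n'|\le n_{k+1}.
\end{equation}

\emph{Step 2.} If $n_k\le N\le n_{k+1}$ and $|n|\le N$, then \eqref{close} and \eqref{nk} give $|S_n(x)|\le4P_k+1\le W(N)$. This proves $(i)$.

\emph{Step 3.} We prove $(ii)$ for $N=N_k$, using the notation of stage $k$. We have $G_k=G_{k-1}+H$, where $H$ is a step function of mean zero with at most $2m$ jumps, $\|H\|_\infty\le2C$ and $\|H\|_2\ge A$. By Proposition \ref{level} in the Appendix, there is $\tau$ such that both
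\[
U^+=\{H\ge\tau+A/2\}\quad\text{and}\quad U^-=\{H\le\tau\}
\]
have measure at least $c$.

Fix $x$ and a run $R$ of length $N$. By \eqref{DK} and \eqref{pair}, each of $U^+$ and $U^-$ contains at least $cN-2m\ge cN/2$ of the points $x+n\theta$, $n\in R$. By \eqref{cob} and \eqref{arc}, the function $H(\cdot)-H(\cdot+\theta)$ vanishes outside two arcs of length $\|m\theta\|$. By \eqref{DK}, at most $2(C'+2)$ of our points lie in these arcs. Hence $R$ splits into at most $2C'+5$ runs on each of which $H(x+n\theta)$ is constant. We obtain runs $R^+,R^-\subset R$, each of length at least
\[
\frac{cN}{2(2C'+5)}\ge\frac N{W(N)},
\]
on which $x+n\theta$ lies in $U^+$ and $U^-$ respectively. For $n\in R^+$ and $n'\in R^-$,
\[
G_k(x+n\theta)-G_k(x+n'\theta)\ge A/2-4P_{k-1}=3 .
\]
Since $N_k<n_{k+1}$, \eqref{close} gives $S_n(x)\ne S_{n'}(x)$. So the walk avoids any given integer on one of the two runs.
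\end{proof}

\section{Criteria for gap ratios not to converge}\label{S4}

In both proofs of this section, the drifts required by Lemma \ref{build} are built separately for each point $x_i$ and each direction of time. We fix $x=x_i$ and a sign $\pm$, put
\[
s_n=S_{\pm n}(x)\qquad(n\ge0),
\]
and define a sequence $(D_n)_{n\ge0}$. We then set $D^{(i)}_{\pm n}=D_n$, so that the gap over $x\pm n\theta$ has exponent
\[
E_n=D_n-s_n .
\]
The positive integers will be divided into consecutive runs $B_1,B_2,\dots$, and the drift will rise from $j$ to $j+1$ during $B_j$. This is done only for $j\ge j_0$, where $j_0$ is large and is the same for all $i$ and both signs. For all earlier $n$ we put $D_n=j_0$, so that $E_n$ is an integer.

\begin{theorem}\label{dich}
Let $\theta$ be irrational, let $a>1$, and let $\varphi$ be a ratio function. Then the following dichotomy holds.
\begin{enumerate}
\item[$(i)$] If the Birkhoff sums of $\varphi$ are uniformly bounded, then $\lambda_i/\lambda_{i+1}\to1$ for every Denjoy diffeomorphism of type $(\theta,\varphi,a)$.
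\item[$(ii)$] Otherwise there is a Denjoy diffeomorphism of type $(\theta,\varphi,a)$ with
\[
\limsup_{i\to\infty}\lambda_i/\lambda_{i+1}\ge a .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Apply Lemma \ref{bounded} at a point of $K$ whose orbit misses the finitely many points where $f'\ne a^{\varphi\circ\pi}$.

$(ii)$ Let $\sigma(N)=\sup\{|S_n(x)|:x\in\T,\ |n|\le N\}$. Since $\int\varphi=0$, equidistribution gives $\sigma(N)=o(N)$. So there is a non-decreasing sequence of integers $1\le l_j\le j$, with $l_j\to\infty$, such that $\sigma(jl_j)\le j/2$ for large $j$. By Lemma \ref{evasive}, there are integers $T_j\to\infty$ such that $\varphi$ is $(l_j,T_j+1)$-evasive for large $j$.

Let $B_j$ have length $l_j$, so that $B_j\subset[1,jl_j]$. For $j\ge j_0$ and $n\in B_j$ we have
\[
j-s_n\in[j/2,3j/2],
\]
and this interval contains at most one power of $4$. By evasiveness, $B_j$ contains a run of length $T_j+1$ on which $j-s_n$ is never a power of $4$. Let $D_n$ increase linearly from $j$ to $j+1$ along this run. Put $D_n=j$ on the earlier part of $B_j$, and $D_n=j+1$ on the later part. By Lemma \ref{avoid},
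\begin{equation}\label{holes4}
E_n\notin(4^k,4^k+1)\qquad\text{for all }n,k\ge0 .
\end{equation}

On $B_j$ we have $|D_{n+1}-D_n|\le1/T_j$ and $E_n\ge j/2$, and $\sum_jl_ja^{-j/2}<\infty$. Lemma \ref{build}$(i)$ now gives a Denjoy diffeomorphism of type $(\theta,\varphi,a)$. By \eqref{holes4}, for every large $k$ there are two consecutive exponents, one at most $4^k$ and the other at least $4^k+1$. So $\lambda_i/\lambda_{i+1}\ge a$ for infinitely many $i$.
\end{proof}

\begin{example}[Two orbits of gaps]\label{ex}
Let $\theta$ be any irrational number, let $a=2$, and let
\[
\varphi=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}.
\]
Kesten \cite{Ks} proved that the number of visits of an orbit to an arc $J$ in $n$ steps differs from $n|J|$ by a bounded amount only if $|J|\in\Z+\theta\Z$. Since $\frac12\notin\Z+\theta\Z$, the Birkhoff sums of $\varphi$ are unbounded.

We obtain a Denjoy diffeomorphism with two orbits of gaps, lying over the orbits of $0$ and $\frac12$. Its derivative on $K$ takes only the values $2$ and $\frac12$, and no gap has length strictly between $2^{-4^k-1}$ and $2^{-4^k}$ for any $k$. Thus McDuff's question has a negative answer.
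\end{example}

We next prescribe the limit points of the ratios and the regularity at the same time.

\begin{theorem}\label{main}
Let $\theta$ be irrational, let $\omega$ be a modulus satisfying \eqref{int}, and let $L\subset[1,\infty)$ be a compact set containing $1$. Then there is a Denjoy diffeomorphism of class $C^{1,\omega}$, with rotation number $\theta$ and at most four orbits of gaps, whose minimal set satisfies $\mathcal L(K)=L$.
\end{theorem}

\begin{proof}
Fix $a\ge\max\{2,\max L\}$. The proof has five steps. All estimates involving $j$ are asserted for $j\ge j_0$.

\emph{Step 1: the time scales.} Put $\tau_j=1/\omega(a^{-j})$. Then $\tau_j\to\infty$, and concavity gives $\tau_j\le\tau_{j+1}\le a\tau_j$. By \eqref{int}, $\sum_ja^{-j}\tau_j<\infty$.

Choose integers $1=j_1<j_2<\cdots$ with $j_{i+1}\ge2j_i$ and $\sum_{j\ge j_i}a^{-j}\tau_j\le a^{-13i}$ for $i\ge2$. Let $w_j=i$ for $j_i\le j<j_{i+1}$. Then $w_j$ is non-decreasing, $w_j\to\infty$, and
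\begin{equation}\label{w}
w_{2j}\le w_j+1,\qquad\sum_ja^{12w_j-j}\tau_j<\infty .
\end{equation}
In particular $w_j=O(\log j)$, and $|w_i-w_j|\le1$ whenever $j/2\le i\le2j$.

Let $B_j$ have length $2\lceil a^{10w_j}\tau_j\rceil$, let $B_j'$ and $B_j''$ be its first and second halves, and put
\[
T_j=\lceil a^{4w_j}\tau_j\rceil .
\]
Define $W(n)=w_j$ for $n\in B_j$, and let $\varphi=\varphi_{\beta,\gamma}$ be given by Proposition \ref{slow}. Its jumps lie in the orbits of $0,\beta,\gamma,\beta+\gamma$; we let $x_1,\dots,x_r$ represent these orbits. By Proposition \ref{slow}$(i)$,
\begin{equation}\label{sn}
|s_n|\le w_j\qquad(n\in B_j).
\end{equation}

\emph{Step 2: the intervals to be avoided.} Take integers $N_k\to\infty$ for which $\varphi$ is $(N_k,N_k/W(N_k))$-evasive. Let $h_k$ be the least positive integer $h$ with $a^{7w_h}\tau_h\ge N_k$. After passing to a subsequence, we may assume that $h_1>1$ and $h_{k+1}\ge4h_k$. By minimality,
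\[
N_k\le a^{7w_{h_k}}\tau_{h_k}<a^8N_k .
\]
Suppose that $|j-h_k|\le w_j$. Then $|w_j-w_{h_k}|\le1$ and $a^{-w_j}\le\tau_{h_k}/\tau_j\le a^{w_j}$, so
\[
a^{6w_j-15}\tau_j\le N_k\le a^{8w_j+7}\tau_j .
\]
The upper bound shows that $N_k\le|B_j''|$, and hence that $W(N_k)\le w_j$. The lower bound then gives
\begin{equation}\label{fit}
N_k\le|B_j''|\quad\text{and}\quad\frac{N_k}{W(N_k)}\ge T_j+1\qquad\text{whenever }|j-h_k|\le w_j .
\end{equation}

Choose $\delta_k\in[0,1]$ so that the set of limit points of $(a^{\delta_k})$ is $L$, and put
\[
J_k=(h_k,h_k+\delta_k).
\]
This interval is empty if $\delta_k=0$. Call a number a \emph{target} if it lies in no $J_k$ and is either of the form $h_k+\delta_k$ or of the form $i+v/w_i$, with integers $i\geq1$ and $0\le v<w_i$. Both endpoints of each $J_k$ are targets, and $[i,i+1)$ contains at most $w_i+1$ targets. We shall arrange that no $E_n$ lies in any $J_k$, while every large target is one of the $E_n$.

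\emph{Step 3: the drift on $B_j''$.} At most one $h_k$ satisfies $|j-h_k|\le w_j$. By \eqref{sn}, no other $h_k$ can equal $j-s_n$ with $n\in B_j$. By \eqref{fit} and evasiveness, $B_j''$ therefore contains a run of length $T_j+1$ on which $j-s_n\notin\{h_1,h_2,\dots\}$.

Let $D_n$ increase linearly from $j$ to $j+1$ along this run. Put $D_n=j$ on the earlier part of $B_j''$, and $D_n=j+1$ on the later part. By Lemma \ref{avoid}, $E_n$ lies in no $J_k$ for $n\in B_j''$.

\emph{Step 4: the drift on $B_j'$.} Let $z\in[i,i+1)$ be a large target. Consider the intervals
\[
I^+=[z,\,i+2w_i+4]\qquad\text{and}\qquad I^-=[i-2w_i-3,\,z].
\]
At most one $J_k$ meets $I^+\cup I^-$, and it does not contain $z$. So one of $I^+,I^-$ is disjoint from every $J_k$. If $I^+$ is, assign $z$ to the index $j=i+w_i+3$. Otherwise assign it to $j=i-w_i-3$.

At most $(2w_j+9)(w_j+2)$ targets are assigned to $j$. We may thus give each of them its own run of length $2T_j+1$ in $B_j'$, with these runs disjoint. Outside these runs put $D_n=j$, so that $E_n$ is an integer. On the run belonging to $z$, with midpoint $n_*$, let
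\[
\chi(n)=1-|n-n_*|/T_j .
\]

Suppose first that $j=i+w_i+3$. By \eqref{sn}, $j-s_n\in[i+2,\,i+2w_i+4]$. Put $D_n=j-t\chi(n)$ on the run. The minimum of $E_n$ over the run is continuous in $t$. It exceeds $z$ when $t=0$, and is at most $z$ when $t=2w_i+4$. Choose $t$ in this range so that the minimum equals $z$. All the exponents on the run then lie in $I^+$.

Suppose instead that $j=i-w_i-3$. Then $j-s_n\in[i-2w_i-3,\,i-3]$. Put $D_n=j+t\chi(n)$, choosing $t\in[0,2w_i+4]$ so that the maximum of $E_n$ over the run equals $z$. All the exponents on the run then lie in $I^-$.

In either case $z$ occurs as an exponent, no exponent on the run lies in any $J_k$, and $D_n=j$ at both ends of the run.

\emph{Step 5: conclusion.} Steps 3 and 4 show that, for $n\in B_j$,
\[
|E_n-j|\le w_j+5\le2w_j,\qquad|D_{n+1}-D_n|\le\frac{2w_j+6}{T_j}\le\frac{a^{-3w_j}}{\tau_j}.
\]
The first bound and \eqref{w} give $\sum_na^{-E_n}<\infty$. The first bound also shows that $a^{-E_n}$ and $a^{-E_{n+1}}$ are both at least $a^{-j-3w_j}$. By concavity,
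\[
\omega(a^{-j-3w_j})\ge a^{-3w_j}/\tau_j\ge|D_{n+1}-D_n| .
\]
So the hypotheses of Lemma \ref{build}$(ii)$ hold in both directions of time, and we obtain a Denjoy diffeomorphism of class $C^{1,\omega}$.

Its exponents avoid every $J_k$ and include every large target. Let $e<e'$ be large consecutive exponents. If $(e,e')$ meets some $J_k$, then $(e,e')=J_k$, and the corresponding ratio is $a^{\delta_k}$. Every non-empty $J_k$ with $k$ large arises in this way. If $(e,e')$ meets no $J_k$, then it contains no number of the form $i+v/w_i$, so $e'-e\le1/w_{\lfloor e\rfloor}$. This case occurs infinitely often, and the corresponding ratios tend to $1$. Therefore $\mathcal L(K)=L\cup\{1\}=L$.
\end{proof}

Combining Theorem \ref{main} with McDuff's theorem \eqref{mcd}, we obtain a complete description of the possible limit points.

\begin{corollary}
A set $L\subset[1,\infty)$ equals $\mathcal L(K)$ for some $C^1$-minimal Cantor set $K$ if and only if $L$ is compact and $1\in L$.
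\end{corollary}

\begin{remark}
Taking $\omega(x)=x\log^2(1/x)$ near $0$ gives examples that are of class $C^{1+\alpha}$ for every $\alpha<1$ simultaneously. By Denjoy's theorem, $\alpha=1$ is impossible. Condition \eqref{int} is the one under which Denjoy diffeomorphisms are constructed in \cite{KK}. We make no claim about moduli for which \eqref{int} fails, or about diffeomorphisms with a single orbit of gaps.
\end{remark}

\section{Appendix}

Here we prove the two estimates used in Proposition \ref{slow}. Let $q_j$ be the denominators of the convergents of $\theta$. We use the standard facts
\[
\frac1{2q_{j+1}}<\|q_j\theta\|<\frac1{q_{j+1}},\qquad q_{j+1}\ge q_j+q_{j-1},\qquad q_{j+2}\ge2q_j .
\]
For $F_m(x)=\sum_{i=1}^m(\{x-i\theta\}-\frac12)$ we have $\widehat F_m(0)=0$, and for $r\ne0$
\[
|\widehat F_m(r)|=\frac{|\sin\pi rm\theta|}{2\pi|r|\,|\sin\pi r\theta|}.
\]
Since $2\|t\|\le|\sin\pi t|\le\pi\|t\|$, it follows that
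\begin{equation}\label{fourier}
\frac{\|rm\theta\|}{\pi^2|r|\,\|r\theta\|}\le|\widehat F_m(r)|\le\frac{\|m\theta\|}{4\|r\theta\|}.
\end{equation}
Moreover, by \eqref{DK}, $\|F_m\|_\infty\le2u$ whenever $m$ is a sum of $u$ denominators $q_j$, with repetitions allowed.

\begin{proposition}\label{osc}
For every $A>0$ there is $C>0$ with the following property. For every $M\ge1$ there are a constant $C'$ and pairs $(m,N)$ of positive integers, with $N\in\{q_j\}$ arbitrarily large, such that
\[
\|F_m\|_2\ge A,\qquad\|F_m\|_\infty\le C,\qquad N\ge Mm,\qquad N\|m\theta\|\le C'.
\]
\end{proposition}

\begin{proof}
Suppose first that $q_{j+1}/q_j$ is unbounded. Let $u=\lceil\pi^2A\rceil$ and $C=2u$. For any $j$ with $q_{j+1}\ge2Muq_j$, take $m=uq_j$ and $N=q_{j+1}$. Then $m\|q_j\theta\|<\frac12$, so $\|q_jm\theta\|=m\|q_j\theta\|$. By \eqref{fourier},
\[
\|F_m\|_2\ge|\widehat F_m(q_j)|\ge u/\pi^2\ge A .
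\]
Also $N\ge Mm$ and $N\|m\theta\|\le u$.

Now suppose that $q_{j+1}\le Bq_j$ for all $j$, where $B\ge2$. Then $q_{j+1}\ge(1+1/B)q_j$, and so
\[
\frac1{2B}\le q_j\|q_j\theta\|\le\frac B{B+1}\le1-\frac1{2B}.
\]
Hence $\|q_j^2\theta\|\ge1/(2B)$. For $i<j$ we have $\|q_iq_j\theta\|\le q_i/q_j$.

Choose an even integer $d$ with $2^{d/2}\ge8B+1$, and an integer $u\ge(4\pi^2BA)^2$. Let $C=2u$. For large $j$, put $r_i=q_{j+id}$ for $1\le i\le u$, and let $m=r_1+\dots+r_u$. For each $i$,
\[
\|r_im\theta\|\ge\|r_i^2\theta\|-\sum_{i'\ne i}\|r_ir_{i'}\theta\|\ge\frac1{2B}-\frac2{2^{d/2}-1}\ge\frac1{4B}.
\]
Since $r_i\|r_i\theta\|<1$, \eqref{fourier} gives $|\widehat F_m(r_i)|\ge1/(4\pi^2B)$. By Parseval's identity,
\[
\|F_m\|_2\ge\sqrt u/(4\pi^2B)\ge A .
\]
Let $N$ be the least denominator with $N\ge Mm$. Then $N\le BMm\le BMuB^{ud}r_1$ and $\|m\theta\|\le u/r_1$. So we may take $C'=Mu^2B^{ud+1}$.
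\end{proof}

\begin{proposition}\label{level}
Let $H$ be a real measurable function on $\T$ with $\int H=0$, $\|H\|_\infty\le2C$ and $\|H\|_2\ge A>0$. Then there is $\tau$ such that each of the sets $\{H\ge\tau+A/2\}$ and $\{H\le\tau\}$ has measure at least $A^3/(50C^3)$.
\end{proposition}

\begin{proof}
The set $\{|H|\ge A/2\}$ has measure at least $3A^2/(16C^2)$. The conclusion is unaffected by replacing $H$ with $-H$, so we may assume that $\{H\ge A/2\}$ has measure at least $3A^2/(32C^2)$. The positive part of $H$ then has integral at least $3A^3/(64C^2)$, and so does the negative part. Hence $\{H\le0\}$ has measure at least $3A^3/(128C^3)$. Since $A\le2C$, the assertion holds with $\tau=0$.
\end{proof}

\end{document}
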